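\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DIFF}{\mathrm{DIFF}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Euler characteristics and signatures for 3-manifold groups]
{The Hausmann--Weinberger and Kotschick invariants of all compact 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\pi$ be the fundamental group of a compact 3-manifold $M$. We compute the Hausmann--Weinberger invariant $\chi_4(\pi)$ and Kotschick's invariant $p(\pi)$ for every $M$. The value of $\chi_4(\pi)$ is the one conjectured by Sun and Wang. Their conjecture that $p(\pi)=\chi_4(\pi)$ is false: the difference is twice the number of closed prime factors of $M$, other than $RP^2\times S^1$, that contain a two-sided $RP^2$. For infinitely many of the counterexamples no smooth 4-manifold attains $p(\pi)$, so the smooth and topological versions of $p$ differ.
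\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We write $\chi$ for the Euler characteristic and $\sigma$ for the signature. The Betti numbers of a space over $\R$ and over $\Z_2$ are written $\beta_i(\cdot)$ and $\beta_i(\cdot\,;\Z_2)$, and the (co)homology of a group $G$ is that of $K(G,1)$. Manifolds are connected, and a 4-manifold is a topological one unless it is called smooth.

Let $G$ be a finitely presented group, and let $X$ range over the closed oriented 4-manifolds with $\pi_1(X)\cong G$. The invariants of Hausmann--Weinberger \cite{HW} (1985) and Kotschick \cite{Ko} (1994) are
$$\chi_4(G)=\inf_X\chi(X),\qquad p(G)=\inf_X\big(\chi(X)-|\sigma(X)|\big).$$
Restricting to smooth $X$ gives $\chi_4^{\DIFF}(G)$ and $p^{\DIFF}(G)$. In 2026, Miller Eismeier \cite{ME} found a group with $\chi_4(G)<\chi_4^{\DIFF}(G)$, and left open whether $p$ and $p^{\DIFF}$ can differ.

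This paper concerns the group $\pi=\pi_1(M)$ of a compact 3-manifold $M$, which may be non-orientable and may have boundary. Following Sun and Wang \cite{SW}, we sort the prime factors of $M$ as
\begin{align}\label{prime}
M=(\#_{i=1}^mM_i)\#(\#_{j=1}^n N_j)\#(\#_{l=1}^r Q_l)\#(\#_{e=1}^q S_e),
\end{align}
where
\begin{enumerate}[(i)]
\item the $M_i$ are closed, have infinite group, and are not of type (iv);
\item the $N_j$ are closed and have finite group;
\item the $Q_l$ have non-empty boundary;
\item the $S_e$ are $S^2$-bundles over $S^1$ or copies of $RP^2\times S^1$.
\end{enumerate}
Put
\begin{align*}
\rho(M)&=2-2(r+q)+\chi(\partial M),\\
c(M)&=\text{the number of factors $M_i$ that contain a two-sided $RP^2$}.
\end{align*}
The earlier results can be summarized as follows.

\medskip
\noindent{\bf Theorem 1.0.} {\it Let $M$ be as in (\ref{prime}) and let $\pi=\pi_1(M)$.

(1) If $M$ is closed, orientable and aspherical, then $\chi_4(\pi)=p(\pi)=2$, \cite[Proposition 5.6]{Ko}.

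(2) If $M$ is closed and orientable, then $\chi_4(\pi)=p(\pi)=\rho(M)$, \cite{KL}; see also \cite[Section 3.3]{Hi}.

(3) If no $M_i$ and no $Q_l$ contains a two-sided $RP^2$, then $\chi_4(\pi)=\rho(M)$, \cite[Theorem 1.2]{SW}.

(4) If all the $M_i$ are orientable, then $\chi_4(\pi)=p(\pi)=\rho(M)$, \cite[Theorem 1.3]{SW}.}
\medskip

Sun and Wang proposed that the hypotheses in (3) and (4) are unnecessary.

\begin{conjecture}[{\cite[Conjecture 1.1]{SW}}]\label{conj}
For every compact 3-manifold $M$, the group $\pi=\pi_1(M)$ satisfies $\chi_4(\pi)=p(\pi)=\rho(M)$.
\end{conjecture}

Our first two theorems decide this conjecture for every $M$. The formula for $\chi_4$ always holds, while the formula for $p$ needs a correction term.

\begin{theorem}\label{thm-chi}
Let $M$ be any compact 3-manifold and let $\pi=\pi_1(M)$. Then
$$\chi_4(\pi)=\chi_4^{\DIFF}(\pi)=\rho(M).$$
\end{theorem}

\begin{theorem}\label{thm-p}
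Let $M$ be any compact 3-manifold and let $\pi=\pi_1(M)$. Then
$$p(\pi)=\rho(M)-2c(M).$$
In particular, Conjecture \ref{conj} holds for $M$ if and only if $c(M)=0$.
\end{theorem}

When $c(M)>0$, our manifolds attaining $p(\pi)$ are built with the help of Freedman's work. The third theorem shows that in general they cannot be replaced by smooth ones. It also answers Miller Eismeier's question.

\begin{theorem}\label{thm-smooth}
Let $M\neq RP^2\times S^1$ be a closed irreducible 3-manifold that contains a two-sided $RP^2$, and let $\pi=\pi_1(M)$. If the orientable double cover of $M$ has first Betti number $1$, then
$$p(\pi)=0\qquad\text{and}\qquad p^{\DIFF}(\pi)=2.$$
Infinitely many pairwise non-isomorphic groups $\pi$ arise in this way.
\end{theorem}

It is noted in \cite{SW} that Conjecture \ref{conj} would force the manifolds attaining $\chi_4(\pi)$ to have signature zero. Much of this consequence survives.

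\begin{corollary}\label{cor}
Let $M$ be a compact 3-manifold with group $\pi$, and let $X$ attain $\chi_4(\pi)$. Then $\sigma(X)$ is divisible by $8$ and $|\sigma(X)|\le 2c(M)$. So $\sigma(X)=0$ whenever $c(M)\le3$, and in particular whenever $M$ is prime.
\end{corollary}

\begin{remark}
(1) All lower bounds below start from Kotschick's observation \cite{Ko} that $H^2(\pi)$ is isotropic in $H^2(X)$ when $H^4(\pi)=0$. Two-sided projective planes make $H^4(\pi;\Z_2)$ non-zero. The point of Theorem \ref{thm-chi} is that $H_4(\pi;\Z)$ still vanishes, apart from the factors $RP^2\times S^1$, and this is enough for an orientable $X$. The main step in Theorem \ref{thm-p} is a construction, Proposition \ref{construction}.

(2) Two questions are not settled here. If $c(M)>0$ and Theorem \ref{thm-smooth} does not apply, we only prove $\rho(M)-2c(M)\le p^{\DIFF}(\pi)\le\rho(M)$, so the smooth analogue of Conjecture \ref{conj} remains open. We also do not know whether $\sigma(X)\ne0$ occurs in Corollary \ref{cor} when $c(M)\ge4$.
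\end{remark}

Section \ref{sec-upper} contains the constructions and the homology computations, Section \ref{sec-lower} the obstructions, and Section \ref{sec-proofs} the proofs of the results above.

\section{Upper bounds of $\chi_4(\pi)$ and $p(\pi)$, and the homology of $\pi$}\label{sec-upper}

The following well-known facts will be used without further comment. For the signature of a covering of topological manifolds, see \cite{Sc}.

\begin{lemma}\label{standard}
All 4-manifolds here are compact and oriented.

(i) Under connected sum, $\chi-2$ and $\sigma$ are additive and $\pi_1$ is the free product.

(ii) Under gluing along whole boundary components, $\chi$ and $\sigma$ are additive.

(iii) Surgery on a circle in a smooth 4-manifold raises $\chi$ by $2$, preserves $\sigma$, and divides $\pi_1$ by the normal closure of the circle.

(iv) For closed manifolds, $\chi\equiv\sigma \pmod 2$, and a covering of degree $k$ multiplies both $\chi$ and $\sigma$ by $k$.
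\end{lemma}

For a prime 3-manifold $P$, the number $\rho(P)$ is $2$ in types (i) and (ii), $\chi(\partial P)$ in type (iii), and $0$ in type (iv). Summing over the prime factors of $M$,
\begin{align}\label{rho}
\rho(M)-2=\sum_P\big(\rho(P)-2\big).
\end{align}

\subsection{The upper bound of $\chi_4(\pi)$}
We recall the construction of \cite[Section 2]{SW} in the form needed later. Let $N$ be a compact 3-manifold with $\partial N\ne\emptyset$. Let $\lambda$ be its orientation line bundle and put $\xi=\lambda\oplus\R$. The disk bundle $D(\xi)$ is an orientable 5-manifold. Its boundary is
$$N^*=S(\xi)\cup\bigcup_F D(\xi|_F),$$
where $S(\xi)$ is the circle bundle and $F$ runs over the components of $\partial N$. Thus $N^*$ is a closed orientable smooth 4-manifold with $\chi(N^*)=\chi(\partial N)$ and $\sigma(N^*)=0$.

The kernel of the surjection $\pi_1(S(\xi))\to\pi_1(N)$ is generated by the fiber. By van Kampen's theorem, attaching a piece $D(\xi|_F)$ has exactly the effect of killing the fiber. So the projection to $N$ is an isomorphism on $\pi_1$ as soon as \emph{at least one} of these pieces has been attached.

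\begin{proposition}[{\cite[Proposition 2.2]{SW}}]\label{upper}
For every compact 3-manifold $M$ there is a closed oriented smooth 4-manifold $X$ with $\pi_1(X)\cong\pi_1(M)$, $\chi(X)=\rho(M)$ and $\sigma(X)=0$.
\end{proposition}

\begin{proof}
By (\ref{rho}) and connected sum, we may assume that $M$ is prime. Take $(M\setminus\Int B^3)^*$ in types (i) and (ii), $M^*$ in type (iii), and $S^3\times S^1$ or $RP^3\times S^1$ in type (iv).
\end{proof}

\subsection{The upper bound of $p(\pi)$}
We first show that an involution in $\pi_1$ can be killed without changing $\chi-\sigma$. The lemma needed for this follows from results of Boyer \cite{Bo} and Edmonds \cite{Ed}; compare \cite{CP}. We give a short direct proof.

\begin{lemma}\label{filling}
Every oriented rational homology 3-sphere $\Sigma$ bounds a compact, oriented, simply connected 4-manifold $V$ with $\chi(V)-\sigma(V)=1$.
\end{lemma}

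\begin{proof}
By the Lickorish--Wallace theorem, $-\Sigma=\partial Z$, where $Z$ is $B^4$ with 2-handles attached along a framed link. The linking matrix $A$ has $\det A\neq0$. By adding components to the link, we can enlarge $A$ to any symmetric integer matrix
$$A'=\begin{pmatrix}A&E\\E^T&C\end{pmatrix}.$$
If $T=C-E^TA^{-1}E$, then $\det A'=\det A\det T$ and $\sigma(A')=\sigma(A)+\sigma(T)$.

Suppose $|\det A|>1$. Then $A^{-1}=(s_{ij})$ is not an integer matrix. Let $v_i$ denote the standard basis vectors. If some $s_{ii}\notin\Z$, take $E=v_i$ and $C=\lceil s_{ii}\rceil$. Otherwise some $s_{ij}\notin\Z$ with $i\ne j$, and we take
$$E=(v_i\ \ v_j),\qquad C=\begin{pmatrix}s_{ii}+1&\lceil s_{ij}\rceil\\ \lceil s_{ij}\rceil&s_{jj}+1\end{pmatrix}.$$
Then $T=(s)$ or $T=\left(\begin{smallmatrix}1&s\\s&1\end{smallmatrix}\right)$ with $0<s<1$. In both cases $T$ is positive definite and $0<|\det A'|<|\det A|$.

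After finitely many such steps we have attached $h\ge0$ further 2-handles and obtained $Z'$, where $\sigma(Z')=\sigma(Z)+h$ and $\partial Z'$ is an integral homology sphere. By Freedman \cite[Theorem 1.4$'$]{Fr}, every integral homology 3-sphere bounds a compact contractible 4-manifold. Let $V$ be the handle cobordism from $\partial Z$ to $\partial Z'$, capped off along $\partial Z'$ by such a manifold $\Delta$. Then $\partial V=\Sigma$ and $\sigma(V)=h$. Read from the other end, $V$ is $\Delta$ with $h$ 2-handles attached. So $V$ is simply connected and $\chi(V)=1+h$.
\end{proof}

\begin{proposition}\label{kill}
Let $X$ be a closed oriented smooth 4-manifold, and let $y\in\pi_1(X)$ satisfy $y^2=1$. Then there is a closed oriented 4-manifold $X'$ with
$$\pi_1(X')\cong\pi_1(X)/\langle\langle y\rangle\rangle,\qquad \chi(X')-\sigma(X')=\chi(X)-\sigma(X).$$
\end{proposition}

\begin{proof}
Since $y^2=1$, some map $RP^2\to X$ sends the generator of $\pi_1(RP^2)$ to $y$. By general position we may take it to be an immersion with finitely many transverse double points.

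Near each double point choose complex coordinates in which the two sheets are the coordinate axes. After conjugating one coordinate if necessary, the complex orientation is opposite to that of $X$. Blow up these points. Each blow-up separates the two sheets and adds a summand $\mathbb{C}P^2$ of signature $+1$ to $X$, so it changes neither $\pi_1$ nor $\chi-\sigma$. Hence we may assume that $RP^2$ is embedded.

Let $\nu$ be its closed tubular neighborhood and let $X^\circ=X\setminus\Int\nu$. Since $\nu$ has the rational homology of a point, $\chi(\nu)-\sigma(\nu)=1$ and $\Sigma=\partial\nu$ is a rational homology sphere. Put $X'=X^\circ\cup_\Sigma V$ with $V$ as in Lemma \ref{filling}. Then $X'$ and $X$ have the same $\chi-\sigma$. By van Kampen's theorem,
$$\pi_1(X')\cong\pi_1(X^\circ)/\langle\langle\pi_1(\Sigma)\rangle\rangle\cong\pi_1(X)/\langle\langle\pi_1(\nu)\rangle\rangle=\pi_1(X)/\langle\langle y\rangle\rangle.\qedhere$$
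\end{proof}

In the next construction one surgery does the work of two, because an element that is both centralized and inverted by an involution has square $1$. Economies of a similar flavor occur in the group presentations of \cite{HLM}.

\begin{proposition}\label{construction}
Let $W$ be a closed 3-manifold that contains a two-sided $RP^2$. Then there is a closed oriented 4-manifold $X$ with $\pi_1(X)\cong\pi_1(W)$ and $\chi(X)=\sigma(X)$.
\end{proposition}

\begin{proof}
The boundary of a compact 3-manifold has even Euler characteristic, so the projective plane does not separate $W$. Cutting along it gives a connected manifold $N$ whose boundary consists of two projective planes $F_1$ and $F_2$. Let $H=\pi_1(N)$, and let $a_i\in H$ be the image of the generator of $\pi_1(F_i)$. Then $a_1^2=a_2^2=1$ and
\begin{align}\label{hnn}
\pi_1(W)=\langle H,t\mid ta_1t^{-1}=a_2\rangle.
\end{align}

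{\bf Step 1.} {\it There is a closed oriented smooth $X_0$ with $\chi(X_0)=\sigma(X_0)=0$ and $\pi_1(X_0)=\langle H,y\mid ya_2y^{-1}=a_2\rangle$.}

Let $D=D(\xi|_{F_2})\subset N^*$ and $Y=N^*\setminus\Int D$. Since $\chi(N^*)=2$ and $D\simeq RP^2$, we have $\chi(Y)=1$ and $\sigma(Y)=0$. Since $Y$ still contains $D(\xi|_{F_1})$, the projection to $N$ identifies $\pi_1(Y)$ with $H$.

The line bundle $\lambda|_{F_2}$ is the non-trivial one over $RP^2$, and its interval bundle is $U=RP^3\setminus\Int B^3$. Hence $D\cong U\times[0,1]$, up to rounding corners. The boundary of $D$ consists of $U\times\{0\}$ and $U\times\{1\}$ joined by $S^2\times[0,1]$, so
$$\pi_1(\partial D)=\langle u_0,u_1\mid u_0^2,\,u_1^2\rangle,$$
where $u_i$ comes from $U\times\{i\}$. Both $u_0$ and $u_1$ project to the generator of $\pi_1(F_2)$. So both are equal to $a_2$ in $\pi_1(Y)$.

Now write $S^1$ as the union of the arc $[0,1]$ and a complementary arc $J$. This embeds $D$ in $RP^3\times S^1$, with complement
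$$Y'=(RP^3\times S^1)\setminus\Int D=(RP^3\times J)\cup(B^3\times[0,1]).$$
We have $\chi(Y')=-1$ and $\sigma(Y')=0$. The manifold $Y'$ is $RP^3\times J$ with a 1-handle joining its two ends. So $\pi_1(Y')=\langle u,y\mid u^2\rangle$, where $y$ is the loop $\{x\}\times S^1$ with $x\in\partial B^3$. The inclusion of $\partial D$ sends $u_0$ to $u$ and $u_1$ to $yuy^{-1}$.

Let $X_0=Y\cup_{\partial D}Y'$. It is orientable because $\partial D$ is connected, and $\chi(X_0)=\sigma(X_0)=0$. Van Kampen's theorem gives
$$\pi_1(X_0)=\langle H,u,y\mid u^2,\ u=a_2,\ yuy^{-1}=a_2\rangle,$$
which is the required group.

{\bf Step 2.} Form $X_0\#(S^3\times S^1)$, and call the new free generator $t$. Do surgery on a circle representing $y^{-1}ta_1t^{-1}a_2$. The result is a closed oriented smooth $X_1$ with $\chi(X_1)=\sigma(X_1)=0$ and
$$\pi_1(X_1)=\langle H,y,t\mid ya_2y^{-1}=a_2,\ \ y=(ta_1t^{-1})a_2\rangle.$$
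Since $ta_1t^{-1}$ and $a_2$ both have square $1$, the second relation gives $a_2ya_2^{-1}=y^{-1}$. The first gives $a_2ya_2^{-1}=y$. Therefore $y^2=1$.

{\bf Step 3.} Apply Proposition \ref{kill} to $X_1$ and $y$. We get $X$ with $\chi(X)=\sigma(X)$. Setting $y=1$ in the presentation of $\pi_1(X_1)$ gives (\ref{hnn}), so $\pi_1(X)\cong\pi_1(W)$.
\end{proof}

\subsection{The homology of prime 3-manifold groups}
A two-sided $RP^2$ in a 3-manifold is $\pi_1$-injective, since its essential loop reverses the orientation of the 3-manifold. Call a finite family $\mathcal F$ of disjoint two-sided projective planes in the interior of $P$ \emph{reduced} if no piece of $P$ cut along $\mathcal F$ is an $RP^2\times I$ with both boundary components coming from $\mathcal F$. We need three known results.

\begin{enumerate}[(a)]
\item (Kneser--Haken finiteness, \cite[Chapter 13]{He}.) In a compact irreducible 3-manifold, the size of a reduced family is bounded.
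\item (The projective plane theorem, \cite{Ep}, \cite[Chapter 4]{He}.) Let $R$ be a 3-manifold and let $\Lambda\subsetneq\pi_2(R)$ be a $\pi_1(R)$-submodule. Then the interior of $R$ contains a two-sided sphere or projective plane whose universal covering map represents a class outside $\Lambda$.
\item (\cite{Ep}, \cite{Li}, \cite{Ru}, together with the Poincar\'e conjecture \cite{MT}.) A compact 3-manifold with finite group, whose boundary is a non-empty union of projective planes, is $RP^2\times I$.
\end{enumerate}

The real case of part (2) below is \cite[Proposition 2.5]{SW}, whose proof also cuts along projective planes.

\begin{proposition}\label{homology}
Let $P$ be a prime 3-manifold of type (i), (ii) or (iii), and let $G=\pi_1(P)$. Then

(1) $H_4(G;\Z)=0$;

(2) $H_2(P;\F)\to H_2(G;\F)$ is an isomorphism for $\F=\Z_2$ and $\F=\R$;

(3) $P$ is aspherical if it is of type (i) and contains no two-sided $RP^2$.
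\end{proposition}

\begin{proof}
{\bf Case I.} $P$ is of type (ii). Then $P$ is orientable and its universal cover is a homotopy 3-sphere. We get a $K(G,1)$ from $P$ by attaching one 4-cell along a generator of $\pi_3(P)$, and then cells of dimension at least $5$. The cellular boundary of the 4-cell is $\pm|G|[P]\ne0$, which gives (1). No cells of dimension at most $3$ were added, which gives (2).

{\bf Case II.} $P$ is of type (i) or (iii). Then $P$ is irreducible. By (a) there is a maximal reduced family $\mathcal F$, possibly empty. Let $K$ be obtained from $P$ by attaching one copy of $RP^\infty$ to each $F\in\mathcal F$ along $RP^2\subset RP^\infty$. Then $\pi_1(K)=G$. We claim that $K$ is aspherical; this includes (3).

We use hats for universal covers. The preimage $\mathcal S\subset\hat P$ of $\bigcup\mathcal F$ is a union of 2-spheres, and $\hat K$ is $\hat P$ with a contractible $S^\infty$ attached along each of them. The spheres cut $\hat P$ into simply connected pieces. Each is the universal cover $\hat R$ of a piece $R$ of $P$ cut along $\mathcal F$. Let $\partial_0R$ be the part of $\partial R$ coming from $\mathcal F$, and let $\partial_0\hat R$ be its preimage. For $i\ge2$, excision gives
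$$H_i(\hat K;\Z)\cong H_i(\hat P,\mathcal S;\Z)\cong\bigoplus_{\hat R}H_i(\hat R,\partial_0\hat R;\Z).$$
It suffices to show that the summands vanish for $i=2$ and $i=3$.

For $i=2$ the summand is $\pi_2(R)/\Lambda$, where $\Lambda$ is the submodule generated by the double covers of the components of $\partial_0R$. Suppose it is non-zero, and let $F'\subset R$ be the surface given by (b). If $F'$ is a sphere, it bounds a ball in $P$. This ball contains no member of $\mathcal F$, so it lies in $R$, and $F'$ is null-homotopic in $R$. This is a contradiction. If $F'$ is a projective plane, then $\mathcal F\cup\{F'\}$ is not reduced, so it cuts out a piece $RP^2\times I$ with at least one end on $F'$. The other end is not on $F'$, since $P$ is not an $RP^2$-bundle over $S^1$. So $F'$ is parallel in $R$ to a component of $\partial_0R$, and its class lies in $\Lambda$. This is again a contradiction.

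For $i=3$, a non-zero summand requires that $\hat R$ be compact and that $\partial R=\partial_0R$. If $\partial R=\emptyset$, then $P=R$ is of type (ii). Otherwise $R\cong RP^2\times I$ by (c), and $\mathcal F$ is not reduced. Both are excluded, so the claim holds.

Now $K=K(G,1)$, and with any constant coefficients
$$H_*(K,P)\cong\bigoplus_{F\in\mathcal F}H_*(RP^\infty,RP^2).$$
Since $H_4(RP^\infty;\Z)=0$ and $H_3(RP^2;\Z)=0$, we have $H_4(K,P;\Z)=0$. As $H_4(P;\Z)=0$, part (1) follows.

For $\F=\Z_2$ or $\R$, the map $H_2(RP^2;\F)\to H_2(RP^\infty;\F)$ is injective. So the connecting map $H_3(RP^\infty,RP^2;\F)\to H_2(RP^2;\F)$ is zero, and by naturality so is $H_3(K,P;\F)\to H_2(P;\F)$. Since $H_2(K,P;\F)=0$, part (2) follows.
\end{proof}

\section{Obstructions giving lower bounds of $\chi_4(\pi)$ and $p(\pi)$}\label{sec-lower}

In this section $X$ is a closed oriented 4-manifold with $\pi_1(X)=G$. Up to homotopy, $K(G,1)$ is obtained from $X$ by attaching cells of dimension at least $3$. Hence, for any coefficient module, $H^i(G)\to H^i(X)$ is bijective for $i\le1$ and injective for $i=2$.

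The case $k=0$ of Proposition \ref{mod2}(1) is the known field version of Kotschick's inequality; see \cite[Section 4.2]{KL} and \cite[Lemma 6.2]{CZ}. Proposition \ref{twisted} is \cite[Theorem 4.2]{Ko} when $\epsilon$ is trivial. For non-trivial $\epsilon$ it is a version of \cite[Proposition 3.1]{SW} that also keeps track of the signature.

\begin{proposition}\label{mod2}
Let $\phi:G\to\bar G$ be a homomorphism such that $H_4(\bar G;\Z)=0$ and $\phi^*:H^2(\bar G;\Z_2)\to H^2(G;\Z_2)$ is injective. Put
$$d=2-2\beta_1(G;\Z_2)+2\beta_2(\bar G;\Z_2).$$

(1) If $k\ge0$ and there are spherical classes $z_1,\dots,z_k\in H_2(X;\Z_2)$ with $z_i\cdot z_j=\delta_{ij}$, then $\chi(X)\ge d+k$. In particular, $\chi(X)\ge d$.

(2) If $\chi(X)=d$, then $\sigma(X)$ is divisible by $8$.
\end{proposition}

\begin{proof}
Let $f:X\to K(\bar G,1)$ induce $\phi$, and let $L=f^*H^2(\bar G;\Z_2)$. Then $\dim L=\beta_2(\bar G;\Z_2)$. The integral class $f_*[X]$ is zero, and so are its reductions modulo $2$ and $4$. Thus the cup product form of $X$ vanishes on $L$.

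(1) The Poincar\'e duals of the $z_i$ span a non-degenerate subspace of $H^2(X;\Z_2)$ of dimension $k$. Classes in $L$ vanish on spherical classes, so $L$ lies in the orthogonal complement of this subspace. The complement is non-degenerate, so its dimension is at least $2\dim L$. Therefore
$$\chi(X)=2-2\beta_1(G;\Z_2)+\beta_2(X;\Z_2)\ge d+k.$$

(2) Here $\beta_2(X;\Z_2)=2\dim L$, so $L^\perp=L$. For $x\in H^2(X;\Z_2)$, let $\mu(x)\in\Z_4$ be the Pontryagin square of $x$ evaluated on $[X]$. It satisfies $\mu(x+x')=\mu(x)+\mu(x')+2\,x\cdot x'$, and it vanishes on $L$ by naturality. Morita's theorem \cite{Mo}, valid for oriented Poincar\'e complexes, states that
$$\sum_{x\in H^2(X;\Z_2)}(\sqrt{-1})^{\mu(x)}=|H^2(X;\Z_2)|^{1/2}\,e^{2\pi\sqrt{-1}\,\sigma(X)/8}.$$
The sum over a coset $x+L$ is $(\sqrt{-1})^{\mu(x)}\sum_{x'\in L}(-1)^{x\cdot x'}$, which is zero unless $x\in L^\perp=L$. So the left side equals $|L|>0$, and $8$ divides $\sigma(X)$.
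\end{proof}

For a homomorphism $\epsilon:G\to\{\pm1\}$, let $\R_\epsilon$ be the corresponding one-dimensional real $G$-module. Write $h^i(\cdot\,;\epsilon)=\dim H^i(\cdot\,;\R_\epsilon)$, and put
$$b(G;\epsilon)=h^0(G;\epsilon)-h^1(G;\epsilon)+h^2(G;\epsilon)-1.$$
For the trivial homomorphism this is $b(G;1)=\beta_2(G)-\beta_1(G)$.

\begin{proposition}\label{twisted}
If $\beta_4(G)=0$, then $p(G)\ge2+2b(G;\epsilon)$ for every $\epsilon$.
\end{proposition}

\begin{proof}
Since $\R_\epsilon\otimes\R_\epsilon=\R$, the cup product is a non-degenerate symmetric form on $H^2(X;\R_\epsilon)$. We claim that its signature is $\sigma(X)$. This is clear if $\epsilon$ is trivial. Otherwise let $\tilde X$ be the double cover defined by $\epsilon$. The two eigenspaces of the deck transformation split $H^2(\tilde X;\R)$ orthogonally as $H^2(X;\R)\oplus H^2(X;\R_\epsilon)$, with both forms multiplied by $2$. The claim follows from $\sigma(\tilde X)=2\sigma(X)$.

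The subspace $H^2(G;\R_\epsilon)$ is isotropic, because its cup products come from $H^4(G;\R)=0$. Hence $h^2(X;\epsilon)\ge|\sigma(X)|+2h^2(G;\epsilon)$. By Poincar\'e duality,
$$\chi(X)=2h^0(G;\epsilon)-2h^1(G;\epsilon)+h^2(X;\epsilon)\ge|\sigma(X)|+2+2b(G;\epsilon).\qedhere$$
\end{proof}

\section{Proofs of the theorems}\label{sec-proofs}

For each prime factor $P$ of $M$ write $G_P=\pi_1(P)$, so that $\pi$ is the free product of the $G_P$. If $P$ is not of type (iv) and $\F=\Z_2$ or $\R$, then Proposition \ref{homology}(2) gives
$$\beta_2(G_P;\F)-\beta_1(G_P;\F)=\beta_2(P;\F)-\beta_1(P;\F)=\chi(P)-1+\beta_3(P;\F).$$
Since $\chi(P)=\chi(\partial P)/2$, this says
\begin{align}\label{count}
\beta_2(G_P;\F)-\beta_1(G_P;\F)=
\begin{cases}
-1&\text{if $\F=\R$ and $P$ is closed and non-orientable},\\
\rho(P)/2-1&\text{otherwise}.
\end{cases}
\end{align}

\subsection{The value of $\chi_4(\pi)$}\label{sub-chi}

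\begin{proof}[Proof of Theorem \ref{thm-chi}]
By Proposition \ref{upper}, $\chi_4(\pi)\le\chi_4^{\DIFF}(\pi)\le\rho(M)$.

For the lower bound, put $\bar G_P=G_P$ unless $P=RP^2\times S^1$. In that case let $\bar G_P$ be the quotient $\Z_2$ of $G_P=\Z_2\times\Z$. Let $\bar\pi$ be the free product of the $\bar G_P$, and let $\phi:\pi\to\bar\pi$ be the quotient map. It has a section, so it is injective on cohomology. Moreover $H_4(\bar\pi;\Z)=0$, by Proposition \ref{homology}(1) and because $H_4(\Z;\Z)=H_4(\Z_2;\Z)=0$.

For every prime factor we have
$$\beta_2(\bar G_P;\Z_2)-\beta_1(G_P;\Z_2)=\rho(P)/2-1.$$
In types (i)--(iii) this is (\ref{count}). The left side is $0-1$ for an $S^2$-bundle and $1-2$ for $RP^2\times S^1$, so the formula holds in type (iv) too. Betti numbers in positive degrees add under free products. So by (\ref{rho}), the number $d$ of Proposition \ref{mod2} is
\begin{align}\label{d}
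d=2+\sum_P\big(\rho(P)-2\big)=\rho(M).
\end{align}
Proposition \ref{mod2}(1) now gives $\chi_4(\pi)\ge\rho(M)$.
\end{proof}

\subsection{The value of $p(\pi)$}

\begin{proof}[Proof of Theorem \ref{thm-p}]
Note that $c(P)\in\{0,1\}$ for each prime factor $P$, and that $c(M)=\sum_Pc(P)$.

For the upper bound, choose a closed oriented 4-manifold $X_P$ with group $G_P$ for each $P$. Use Proposition \ref{upper} if $c(P)=0$, and Proposition \ref{construction} if $c(P)=1$. In both cases $\chi(X_P)-\sigma(X_P)=\rho(P)-2c(P)$. By (\ref{rho}), the connected sum $X$ of the $X_P$ satisfies
$$p(\pi)\le\chi(X)-\sigma(X)=\rho(M)-2c(M).$$

For the lower bound we choose a character $\epsilon_P$ on each $G_P$. Let $\epsilon_P$ be the orientation character of $P$ if $P$ is of type (i) and contains no two-sided $RP^2$. Let $\epsilon_P$ be trivial in all other cases. We claim that
\begin{align}\label{bP}
b(G_P;\epsilon_P)=\rho(P)/2-1-c(P).
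\end{align}
\begin{itemize}
\item Suppose $P$ is of type (i) and $c(P)=0$. Then $P$ is aspherical by Proposition \ref{homology}(3), and $h^3(P;\epsilon_P)=1$ by Poincar\'e duality. So $b(G_P;\epsilon_P)=\chi(P)+h^3(P;\epsilon_P)-1=0$.
\item Suppose $P$ is of type (i) and $c(P)=1$. Then $P$ is non-orientable, and $b(G_P;1)=-1$ by (\ref{count}).
\item In type (ii), where $P$ is orientable, and in type (iii), the claim is (\ref{count}).
\item In type (iv), $G_P$ has the real cohomology of a circle, so $b(G_P;1)=-1$.
\end{itemize}
This proves (\ref{bP}).

The $\epsilon_P$ combine to a character $\epsilon$ of $\pi$. The Mayer--Vietoris sequence of a wedge of two classifying spaces shows that $h^2$ and $h^0-h^1-1$ are both additive under free products. Hence $b(\pi;\epsilon)=\sum_Pb(G_P;\epsilon_P)$. Also $\beta_4(\pi)=0$, by Proposition \ref{homology}(1) and the last item above. So Proposition \ref{twisted}, (\ref{bP}) and (\ref{rho}) give
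$$p(\pi)\ge2+\sum_P\big(\rho(P)-2-2c(P)\big)=\rho(M)-2c(M).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\chi(X)=\rho(M)$. Theorem \ref{thm-p} gives $|\sigma(X)|\le2c(M)$. By (\ref{d}) and Proposition \ref{mod2}(2), $\sigma(X)$ is divisible by $8$.
\end{proof}

\subsection{$p(\pi)<p^{\DIFF}(\pi)$ for infinitely many 3-manifold groups}
We use Donaldson's theorem \cite[Theorem 1]{Do}: if the intersection form of a closed oriented smooth 4-manifold is definite, then it is diagonalizable over $\Z$, whatever the fundamental group. The idea of applying it to a finite cover appears in \cite{FHMT}.

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Here $\rho(M)=2$ and $c(M)=1$. So $p(\pi)=0$ by Theorem \ref{thm-p}, and $p^{\DIFF}(\pi)\le2$ by Proposition \ref{upper}. Since $\chi-|\sigma|$ is even, it remains to exclude a closed oriented smooth $X$ with $\pi_1(X)=\pi$ and $\chi(X)=\sigma(X)$. Suppose that $X$ exists, and put $k=\chi(X)$.

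Let $\tilde M$ be the orientable double cover of $M$ and let $\tilde\pi=\pi_1(\tilde M)$. The two-sided $RP^2$ has connected, non-orientable complement in $M$. So its preimage in $\tilde M$ is a non-separating sphere. The class of this sphere is primitive, hence generates $H_2(\tilde M;\Z)\cong H^1(\tilde M;\Z)\cong\Z$. By Hopf's exact sequence $\pi_2\to H_2\to H_2(\pi_1)\to0$, we get $H_2(\tilde\pi;\Z)=0$.

Let $g:\tilde X\to X$ be the double cover with group $\tilde\pi$, and let $\tau$ be its deck transformation. By Hopf's sequence again, every class in $H_2(\tilde X;\Z)$ is spherical. Since $\beta_1(\tilde X)=1$,
$$\beta_2(\tilde X)=\chi(\tilde X)=2k=\sigma(\tilde X).$$
Thus $\tilde X$ is positive definite. By Donaldson's theorem, there are classes $x_1,\dots,x_{2k}\in H_2(\tilde X;\Z)$ that form an orthonormal basis modulo torsion. Modulo torsion, the $\pm x_i$ are the only classes of square $1$, so $\tau_*$ permutes them.

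For all $x,x'\in H_2(\tilde X;\Z)$ we have
\begin{align}\label{transfer}
g_*x\cdot g_*x'=x\cdot x'+x\cdot\tau_*x'.
\end{align}
On the other hand, the Wu formula gives
$$g_*x\cdot g_*x\equiv\langle w_2(X),g_*x\rangle=\langle w_2(\tilde X),x\rangle\equiv x\cdot x\pmod2.$$
So $x\cdot\tau_*x$ is always even, and $\tau_*$ sends no $x_i$ to $\pm x_i$. After renumbering, $\tau_*x_i=\pm x_{k+i}$ modulo torsion for $1\le i\le k$.

By (\ref{transfer}), the spherical classes $z_i=g_*x_i$ for $1\le i\le k$ satisfy $z_i\cdot z_j=\delta_{ij}$. Reduce them modulo $2$ and apply Proposition \ref{mod2}(1), in which $d=2$ by (\ref{d}). We get $k=\chi(X)\ge2+k$, a contradiction. Hence $p^{\DIFF}(\pi)=2$.

{\it Examples.} On $T^3=\R^3/\Z^3$ consider the commuting involutions
\begin{align*}
\alpha(s_1,s_2,s_3)&=(s_1+\tfrac12,\,-s_2+\tfrac12,\,-s_3),\\
\gamma(s_1,s_2,s_3)&=(-s_1,\,s_2+\tfrac12,\,-s_3+\tfrac12),\\
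\iota(s_1,s_2,s_3)&=(-s_1,\,-s_2,\,-s_3).
\end{align*}
They generate a group of order $8$. Each element other than $1$ and $\iota$ translates some coordinate by $\frac12$, so it has no fixed point. The eight fixed points of $\iota$ form two orbits. Remove small open balls around these points and take the quotient. We get a compact 3-manifold $R$ bounded by two projective planes. Its orientable double cover is the twice punctured Hantzsche--Wendt manifold $T^3/\langle\alpha,\gamma\rangle$. This has $\beta_1=0$, because the linear parts of $\alpha$ and $\gamma$ have no common non-zero fixed vector.

The manifold $R$ is irreducible. Indeed, its universal cover is $\R^3$ with balls around the points of $(\frac12\Z)^3$ removed, and the deck group acts by isometries. A sphere in $R$ lifts to a sphere that bounds a ball $B\subset\R^3$. A translate of $B$ by a non-trivial deck transformation has the same volume as $B$, and its boundary is disjoint from $\partial B$. So it is disjoint from $B$. Hence $B$ contains no fixed point of a non-trivial deck transformation, and therefore none of the removed balls. It projects homeomorphically to a ball in $R$.

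For $h\ge1$, let $W_h$ be obtained by gluing $h$ copies of $R$ end to end in a cycle. It is a union of irreducible pieces along incompressible surfaces, so it is irreducible. It contains a two-sided $RP^2$, and it is not $RP^2\times S^1$ because its group contains $\Z^3$. Its orientable double cover is a connected sum of $h$ Hantzsche--Wendt manifolds and one $S^2\times S^1$, so it has $\beta_1=1$. Thus $W_h$ satisfies the hypotheses of the theorem.

Finally, the involutions in $\pi_1(R)$ are the reflections in the points of $(\frac12\Z)^3$. They form two conjugacy classes, one for each boundary component. The graph of groups decomposition of $\pi_1(W_h)$ then shows that it has exactly $h$ conjugacy classes of involutions. So these groups are pairwise non-isomorphic.
\end{proof}

\end{document}
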